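# A proof of the uniqueness of the mobility edge for Lévy matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equation $\lambda(E)=1$, which locates the mobility edge of Lévy matrices, has exactly one positive solution for every tail exponent $\alpha\in(0,1)$. With the criterion of Aggarwal, Bordenave and Lopatto, this gives a single transition from delocalized to localized eigenvectors on each side of the spectrum. Previously this was known only for $\alpha$ close to $0$ or $1$.

## 1 Introduction

Fix $\alpha\in(0,1)$ and put $\beta=\alpha/2$. A Lévy matrix is a real symmetric $N\times N$ matrix $H$ whose entries on and above the diagonal are independent copies of $N^{-1/\alpha}Z$, where $Z$ is symmetric $\alpha$-stable with $\mathbb P(|Z|>x)\sim x^{-\alpha}$. For $\operatorname{Im}z>0$, a diagonal entry of $(H-z)^{-1}$ converges in law as $N\to\infty$ to a random variable $R$ in the upper half-plane satisfying

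$$R\overset{d}{=}-\Big(z+\sum_j\xi_jR_j\Big)^{-1}.\tag{1}$$

Here $(\xi_j)$ is a Poisson process on $(0,\infty)$ with intensity $\beta\xi^{-1-\beta}d\xi$, and the $R_j$ are independent copies of $R$, independent of $(\xi_j)$. As a consequence, $y=y(z):=\mathbb E(-iR)^\beta$ solves

$$y=\frac1{\Gamma(\beta)}\int_0^\infty s^{\beta-1}\exp\big(isz-\Gamma(1-\beta)ys^\beta\big)\,ds,\tag{2}$$

see [4, 5, 6, 7]. For real $E\ne0$, write $y(E)$ for the boundary value and set

$$\ell(E)=\frac1\pi\int_0^\infty s^{\alpha-1}\exp\big(isE-\Gamma(1-\beta)y(E)s^\beta\big)\,ds.\tag{3}$$

With $K=\beta\,\Gamma(\tfrac12-\beta)^2$, $t=\sin\pi\beta$ and $c=\cos\pi\beta$, let $\lambda(E)$ be the positive root of

$$\lambda^2-2tK\operatorname{Re}\ell(E)\,\lambda-c^2K^2|\ell(E)|^2=0.\tag{4}$$

This even function of $E$ is the leading eigenvalue of the transfer operator that governs localization [11, 1]. Our main result is the following.

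**Theorem 1.1.** *Let $\alpha\in(0,1)$. Then $\lambda$ is real analytic on $(0,\infty)$, and*

$$\forall E>0:\qquad\lambda(E)\le1\ \Longrightarrow\ \lambda'(E)<0.$$

*There is exactly one $E_{\rm mob}>0$ with $\lambda(E_{\rm mob})=1$. We have $\lambda>1$ on $(0,E_{\rm mob})$ and $\lambda<1$ on $(E_{\rm mob},\infty)$, and $E_{\rm mob}$ is a real analytic function of $\alpha$.*

A mobility edge for Lévy matrices was predicted by Cizeau and Bouchaud [9], and the equation $\lambda(E)=1$ is due to Tarquini, Biroli and Tarzia [11]. Rigorous results at small and at large energies were obtained in [7, 8, 3]. The closest earlier work is that of Aggarwal, Bordenave and Lopatto [1], who proved the following for $\alpha\in(0,1)$ and $E\neq0$.

- (a) If $\lambda(E)>1$, then the eigenvectors of $H$ with eigenvalues near $E$ are delocalized.
- (b) If $E$ lies in an unbounded connected component of $\{\lambda<1\}$, then they are localized.

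They showed that $\lambda(E)=1$ has a unique positive solution when $\alpha$ is sufficiently near $0$ or $1$, and left uniqueness open otherwise. For the Anderson model on trees, the analogous monotonicity is proved in [2] for large degree. Theorem 1.1 covers the whole range of $\alpha$. It shows that $\{\lambda<1\}$ has no bounded component and that $\{\lambda=1\}$ consists of two points, so (a) and (b) give the predicted phase diagram.

**Corollary 1.2.** *For every $\alpha\in(0,1)$, the eigenvectors with eigenvalues near $E$ are delocalized if $0<|E|<E_{\rm mob}$ and localized if $|E|>E_{\rm mob}$, both in the sense of [1].*

Statements (a) and (b) are used only for this corollary. We make no claim about eigenvectors exactly at $\pm E_{\rm mob}$. Our estimates also sharpen the orders $(1-\alpha)^{-1}$ and $|\log\alpha|^{-2/\alpha}$ found for $E_{\rm mob}$ in [1].

**Proposition 1.3.** *As $\alpha\uparrow1$ we have $(1-\alpha)E_{\rm mob}\to3$. As $\alpha\downarrow0$,*

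$$E_{\rm mob}^{-\alpha/2}=|\log\alpha|+\log|\log\alpha|-\log\big(\tfrac\pi2+2\log2\big)+o(1).$$

The idea of differentiating the fixed point equation comes from Schwarzfischer's work [10] on the speed of biased random walk on Galton–Watson trees. There, the *law* solving a distributional fixed point equation is differentiated in the parameter, which produces a Dyson equation. The derivative of interest is then expressed through a symmetric bilinear form with positive kernel, and its sign follows from rough a priori bounds.

Our treatment of (1) loosely resembles this scheme. The sum in (1) is stable, so its law is described by one complex number. In suitable coordinates the fixed point equation and its Dyson equation read

$$v=\kappa e^{i\pi\beta}g(v),\qquad\dot v=v+T\dot v.$$

Here $\kappa$ is a multiple of $E^{-\alpha}$, the dot denotes $\kappa\partial_\kappa$, and $g$ is an explicit Laplace transform. The linearization $T$ is multiplication by a number $-L$, and $L$ is a positive multiple of $\ell(E)$. Thus $\lambda'$ is governed by $\dot L$, for which we find

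$$\dot L=\kappa e^{i\pi\beta}\,\frac{Q(\eta_v,\eta_v)}{g(v)(1+L)}$$

with a symmetric form $Q$ whose kernel is nonnegative. In contrast to [10], the measure $\eta_v$ is complex, so positivity of the kernel does not fix a sign. It does control the argument of $\dot L$ when $\operatorname{Im}v$ is small, and we prove that $\lambda\le1$ forces $\operatorname{Im}v$ to be small enough.

**Notation.** Powers and arguments are taken on the principal branch. We write $n=1/\beta>2$, which need not be an integer, and $h(x)=e^{-x^n}$. The dependence on $\alpha$, and often on $E$, is suppressed.

## 2 A formula for the derivative $\lambda'(E)$

As in [4, 5], we rotate the contour in (2). This leads to the entire functions

$$g_j(v)=\int_0^\infty x^je^{-vx}h(x)\,dx,\qquad g=g_0,\qquad\mu_j=g_j(0)=\beta\,\Gamma((j+1)\beta),$$

defined for real $j\ge0$. We have $g_j'=-g_{j+1}$, and integration by parts gives

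$$vg_1(v)=g(v)-ng_n(v),\qquad n\mu_{j+n}=(j+1)\mu_j.\tag{5}$$

We work in the closed sector $\mathcal S=\{A+Be^{i\pi\beta}:A,B\ge0\}$, which lies in the right half-plane. On $\mathcal S$, the functions $g_0$ and $g_1$ are negative moments of a real stable variable. This is the description of the self-energy used in [9, 1].

**Lemma 2.1.** *Let $v=A+Be^{i\pi\beta}\in\mathcal S$. Let $S_1,S_2$ be independent positive random variables with $\mathbb Ee^{-rS_i}=e^{-r^\beta}$, and put $W=1+A^nS_1-B^nS_2$. For $j\in\{0,1\}$ and $\gamma=(j+1)\beta$,*

$$g_j(v)=\mu_j\Big(\mathbb E\big[|W|^{-\gamma};W>0\big]+e^{-i\pi\gamma}\,\mathbb E\big[|W|^{-\gamma};W<0\big]\Big).\tag{6}$$

*If $v\ne0$, then also $|g(v)|\le\big((A+B)\cos\frac{\pi\beta}2\big)^{-1}$.*

*Proof.* The case $v=0$ is trivial, so let $v\neq0$. We claim that

$$g_j(v)=\beta e^{-i\pi\gamma/2}\int_0^\infty s^{\gamma-1}\exp\big(is-e^{-i\pi\beta/2}vs^\beta\big)\,ds.\tag{7}$$

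For $0\le\arg s\le\pi/2$, the number $e^{-i\pi\beta/2}vs^\beta$ has argument in $[-\pi\beta/2,\pi\beta]$, and $\pi\beta<\pi/2$. So the contour can be rotated to $s=ix^n$, which gives (7). The bound on $|g(v)|$ follows from (7) and $\operatorname{Re}(e^{-i\pi\beta/2}v)=(A+B)\cos\frac{\pi\beta}2$.

The exponential in (7) equals $\mathbb Ee^{isW}$. It is integrable, so $W$ has a bounded density, and $\mathbb E|W|^{-\gamma}<\infty$ because $\gamma<1$. Now let $\varepsilon\downarrow0$ in

$$\int_0^\infty s^{\gamma-1}e^{-\varepsilon s}\,\mathbb Ee^{isW}ds=\Gamma(\gamma)\,\mathbb E(\varepsilon-iW)^{-\gamma}.$$

Since $(-iW)^{-\gamma}=|W|^{-\gamma}e^{\pm i\pi\gamma/2}$ for $\pm W>0$, we obtain (6). ∎

Next we solve the fixed point equation and differentiate it. Put

$$m=\frac{\pi\,\Gamma(1+\beta)}{\Gamma(1-\beta)\,\Gamma(\frac12+\beta)^2}.$$

**Proposition 2.2.**

1. *For every $\kappa>0$ the equation*
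$$v=\kappa e^{i\pi\beta}g(v)\tag{8}$$
*has exactly one solution $v=A+Be^{i\pi\beta}$ in $\mathcal S$. It satisfies $A,B>0$ and is real analytic in $(\kappa,\beta)$.*

2. *Let $L=\kappa e^{i\pi\beta}g_1(v)=vg_1(v)/g(v)$, $u=A+B$ and $\Sigma=\kappa\mu_1\mathbb E|W|^{-\alpha}$. Then*
$$u=\kappa\mu_0\,\mathbb E|W|^{-\beta},\qquad\operatorname{Re}L=c\Sigma>0,\qquad|\arg L|\le\pi\beta,\tag{9}$$
*and $\dot v=\kappa\partial_\kappa v$ solves the Dyson equation*
$$\dot v=v-L\dot v.\tag{10}$$

3. *Let $E>0$ and $\kappa=\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}E^{-\alpha}$. Then the boundary value $y(E)$ exists, and*
$$v=\Gamma(1-\beta)e^{i\pi\beta/2}E^{-\beta}y(E),\qquad c^2K\ell(E)=mL.$$

*Proof.* Let $v\in\mathcal S$ be any solution of (8). Comparing the coefficients of $1$ and $e^{i\pi\beta}$ by means of (6), we get

$$A=\kappa\mu_0\mathbb E\big[|W|^{-\beta};W<0\big],\qquad B=\kappa\mu_0\mathbb E\big[|W|^{-\beta};W>0\big].$$

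The law of $S_2$ has support $[0,\infty)$. Hence $\mathbb P(W>0)>0$, so $B>0$. This in turn gives $\mathbb P(W<0)>0$, so $A>0$. Again by (6),

$$L=\kappa\mu_1\Big(e^{i\pi\beta}\,\mathbb E\big[|W|^{-\alpha};W>0\big]+e^{-i\pi\beta}\,\mathbb E\big[|W|^{-\alpha};W<0\big]\Big).$$

This proves (9) for every solution.

The derivative of $v-\kappa e^{i\pi\beta}g(v)$ in $v$ is $1+L$, which is nonzero by (9). So every solution lies in the interior of $\mathcal S$ and, by the implicit function theorem, on a locally unique analytic branch. Solutions also satisfy $|v|\le\kappa\mu_0$, and limits of solutions are solutions. Therefore their number is finite and locally constant in $\kappa$.

By (6), the right side of (8) maps $\mathcal S$ into itself. It is a contraction if $\kappa\mu_1<1$, since $|g'|\le\mu_1$ on $\mathcal S$. Thus the number of solutions is one for all $\kappa$. Analyticity in $(\kappa,\beta)$ follows because $g(v)=\sum_k\mu_k(-v)^k/k!$ is jointly analytic in $(v,\beta)$. Differentiating (8) gives (10).

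For part 3, let $\operatorname{Im}z>0$. By its definition, $y(z)$ lies in the cone $|\arg y|\le\pi\beta/2$. Equation (2) bounds $|y|\operatorname{Re}y$ uniformly in $z$, so $y(z)$ is bounded. Rotating the contour turns (2) into

$$y=\frac{(-iz)^{-\beta}}{\Gamma(1+\beta)}\,g\big(\Gamma(1-\beta)(-iz)^{-\beta}y\big).$$

Hence, for every limit point $y$ of $y(z)$ as $z\to E$, the number $\Gamma(1-\beta)e^{i\pi\beta/2}E^{-\beta}y$ lies in $\mathcal S$ and solves (8). By part 1 the limit exists. The same argument applied to $\overline{y(-\bar z)}$ gives $y(-E)=\overline{y(E)}$.

Finally, (3) and (7) with $j=1$ yield

$$\ell(E)=\frac{e^{i\pi\beta}E^{-\alpha}}{\pi\beta}\,g_1(v)=\frac{\Gamma(\beta)}{\pi\Gamma(1-\beta)}\,L.$$

Together with $\Gamma(\frac12-\beta)\Gamma(\frac12+\beta)=\pi/c$, this gives $c^2K\ell=mL$. ∎

From now on $E>0$, and $\kappa,v,L,u,\Sigma$ are as in Proposition 2.2. Multiplying (4) by $c^2$, we obtain

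$$c^2\lambda^2=2tm\lambda\operatorname{Re}L+m^2|L|^2,\qquad\text{equivalently}\qquad\lambda=|mL+t\lambda|.\tag{11}$$

To differentiate $L$ we use the following form.

**Definition 2.3.** For complex measures $\eta,\zeta$ on $(0,\infty)$ with finite absolute moments, let

$$Q(\eta,\zeta)=\frac n2\iint(x-x')(x^n-x'^n)\,\eta(dx)\,\zeta(dx').$$

We put $\eta_v(dx)=e^{-vx}h(x)\,dx$ and $Q_v=Q(\eta_v,\eta_v)$.

The kernel of $Q$ is symmetric and nonnegative. Expanding it gives

$$Q_v=n\big(g(v)g_{n+1}(v)-g_1(v)g_n(v)\big).\tag{12}$$

**Lemma 2.4.** *We have $Q_v=\int_0^\infty e^{-vs}k(s)\,ds$ for a positive function $k$ such that $k/h$ is increasing. The probability density proportional to $k$ has mean $2\mu_2/\mu_1$ and second moment*

$$M:=\frac{3\mu_3}{\mu_1}+\frac{\mu_2}{\mu_0}.$$

*Proof.* The substitution $x=sw$, $x'=s(1-w)$ gives

$$k(s)=\frac n2s^{n+2}\int_0^1(2w-1)\big(w^n-(1-w)^n\big)\,e^{-s^n(w^n+(1-w)^n)}\,dw.$$

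Since $w^n+(1-w)^n\le1$, the ratio $k/h$ is increasing. Differentiating (12) at $v=0$ and using (5), we find

$$\int k=\mu_0\mu_1,\qquad\int sk=2\mu_0\mu_2,\qquad\int s^2k=3\mu_0\mu_3+\mu_1\mu_2.\qquad∎$$

**Proposition 2.5.** *The function $\lambda$ is real analytic in $(E,\alpha)\in(0,\infty)\times(0,1)$. With $\Delta=\big(t^2(\operatorname{Re}L)^2+c^2|L|^2\big)^{1/2}>0$,*

$$-\frac{E\Delta}{\alpha\kappa}\,\lambda'(E)=\operatorname{Re}\left[\overline{(mL+t\lambda)}\;\frac{e^{i\pi\beta}\,Q_v}{g(v)(1+L)}\right].\tag{13}$$

*Proof.* Solving (11) gives $c^2\lambda=tm\operatorname{Re}L+m\Delta$, and analyticity follows from Proposition 2.2. Differentiating the first equation in (11) gives

$$\Delta\dot\lambda=\operatorname{Re}\big[\overline{(mL+t\lambda)}\,\dot L\big].$$

By (5) we have $L=1-ng_n(v)/g(v)$. Using (12), (10) and (8) in turn,

$$\dot L=\frac{Q_v}{g(v)^2}\,\dot v=\frac{v\,Q_v}{g(v)^2(1+L)}=\kappa e^{i\pi\beta}\frac{Q_v}{g(v)(1+L)}.$$

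It remains to note that $\dot\lambda=-\frac E\alpha\lambda'(E)$. ∎

## 3 The proof

We first bound $\operatorname{Im}v$ on $\{\lambda\le1\}$, and then estimate the argument of each factor in (13). The first step compares $\Sigma$ with a real function. Let $X=\mathcal E^\beta$, where $\mathcal E$ is a standard exponential variable, so that $\mathbb P(X>x)=h(x)$. For $r>0$ put

$$F(r):=r^2g_1(r)=1-\mathbb E\big[(1+rX)e^{-rX}\big].\tag{14}$$

The second expression follows from Fubini's theorem, and shows that $F$ is increasing.

**Lemma 3.1.** *For every $E>0$,*

$$\Sigma\ge\kappa g_1(u),\qquad\Sigma\ge\cos^2\!\big(\tfrac{\pi\beta}2\big)F(u),\qquad\Sigma^2\ge\tfrac12F(u).\tag{15}$$

*Proof.* We have $|W|\le1+A^nS_1+B^nS_2$, and the right side has the law of $1+u^nS_1$. Formula (6) at the real point $u$ reads $g_1(u)=\mu_1\mathbb E(1+u^nS_1)^{-\alpha}$. This gives the first bound.

Next, $|v|\ge\operatorname{Re}(e^{-i\pi\beta/2}v)=u\cos\frac{\pi\beta}2$. By (8) and Lemma 2.1,

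$$\kappa=\frac{|v|}{|g(v)|}\ge u^2\cos^2\tfrac{\pi\beta}2,$$

so the second bound follows from the first.

Finally, Jensen's inequality, (9) and Lemma A.1(1) give

$$\Sigma\ge\kappa\mu_1\Big(\frac u{\kappa\mu_0}\Big)^2\ge\frac{u^2}{2\kappa}.$$

Multiplying this by the first bound proves the third. ∎

**Lemma 3.2.** *If $\lambda(E)\le1$, then $u<1/t$ and $(\operatorname{Im}v)^2M<2$.*

*Proof.* By (11) we have $m\operatorname{Re}L+t\lambda\le\lambda$, and hence

$$\Sigma\le\frac{1-t}{mc}.\tag{16}$$

Note also that $\operatorname{Im}v=Bt\le ut$.

*Case $\beta\le1/5$.* The maximum of $x(1+x)e^{-x}$ over $x>0$ is attained at $x=(1+\sqrt5)/2$ and is less than $0.85$. Moreover $\mathbb EX^{-1}=\Gamma(1-\beta)\le\Gamma(4/5)<1.17$. Thus (14) gives $F(r)\ge1-1/r$.

If $u\ge1/t$, then $F(u)\ge1-t$. Combining (15) and (16) gives $mc\cos^2\frac{\pi\beta}2\le1$, which contradicts Lemma A.1(3). So $ut<1$, and $M<2$ by the same lemma.

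*Case $\beta\ge1/5$.* Put $r=3/(4t)$ and suppose $u\ge r$. Jensen's inequality gives $g_1(r)\ge\mu_1e^{-r\mu_2/\mu_1}$. By (15) and Lemma A.1(4),

$$\Sigma^2\ge\tfrac12F(r)\ge\frac12\cdot\frac9{16t^2}\cdot0.44\cdot e^{-0.8625}>\frac1{20t^2}.$$

On the other hand, the maximum of $t^2(1-t)/(1+t)$ on $[0,1]$ is attained at $t=(\sqrt5-1)/2$ and is less than $1/10$. So (16) and $m^2>2$ give

$$\Sigma^2\le\frac{1-t}{m^2(1+t)}<\frac1{20t^2},$$

a contradiction. Hence $ut<3/4$. Since $M\le7/2$, we get $(\operatorname{Im}v)^2M<63/32$. ∎

**Lemma 3.3.** *If $(\operatorname{Im}v)^2M<2$, then*

$$\operatorname{Re}Q_v>0,\qquad\operatorname{Im}\big[Q_v\overline{g(v)}\big]\le0,\qquad\operatorname{Im}L\ge0,\qquad\operatorname{Im}\big[g(v)(1+L)\big]\le0.$$

*Proof.* Write $v=a+ib$, where $a,b>0$, and put $q_j=\mu_{j+1}/\mu_j$. By Lemma A.1(2) we have $M\ge3q_1q_2\ge2q_2^2$ and $q_3\le\frac43q_2$. Therefore

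$$bq_0\le bq_1\le bq_2<1,\qquad bq_3<\tfrac43.\tag{17}$$

The first claim is Lemma A.2(1) with $f=k$.

For the second, apply Lemma A.2(3) with $f_1=h$ and $f_2=k$. By Lemma 2.4, the means differ by $2q_1-q_0\ge q_1$ and the second moments differ by $3q_1q_2$. The hypothesis holds because $3bq_2<\pi$.

For the third, take $f_1=h$ and $f_2=x^nh$. By (5), the means differ by $q_0$ and the second moments differ by $2q_0q_1$. Since $2bq_1<\pi$, we get $\operatorname{Im}[g_n(v)\overline{g(v)}]\le0$. Now use $L=1-ng_n(v)/g(v)$.

For the last claim, note that $g(v)(1+L)=g(v)+vg_1(v)$. Using $\sin bx-bx\cos bx=\int_0^bwx^2\sin(wx)\,dw$, we compute

$$\begin{aligned}\operatorname{Im}\big[g(v)+vg_1(v)\big]&=-\int_0^\infty e^{-ax}\big(ax\sin bx+\sin bx-bx\cos bx\big)h(x)\,dx\\&=a\operatorname{Im}g_1(v)+\int_0^bw\operatorname{Im}g_2(a+iw)\,dw.\end{aligned}$$

Both terms are nonpositive by Lemma A.2(2) with $f=xh$ and $f=x^2h$. Its hypotheses are $bq_2\le\pi$ and $wq_3\le\pi$, which hold by (17). ∎

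*Proof of Theorem 1.1.* Suppose $\lambda(E)\le1$. By Lemma 3.2, the conclusions of Lemma 3.3 hold. The bracket in (13) is a positive multiple of $e^{i\Psi}$, where

$$\Psi=\pi\beta-\arg(mL+t\lambda)+\arg Q_v-\arg g(v)-\arg(1+L).$$

By (8), $\arg g(v)=\arg v-\pi\beta\in(-\pi\beta,0)$. By (9) and $\operatorname{Im}L\ge0$, both $\arg(mL+t\lambda)$ and $\arg(1+L)$ lie in $[0,\pi\beta]$. Since $\pi\beta<\pi/2$, the other three claims of Lemma 3.3 become

$$-\frac\pi2<\arg Q_v\le\arg g(v),\qquad\arg g(v)+\arg(1+L)\le0.$$

It follows that

$$-\frac\pi2<\arg Q_v\le\Psi\le\pi\beta<\frac\pi2.$$

So the right side of (13) is positive, and $\lambda'(E)<0$.

As $E\to\infty$ we have $|L|\le\kappa\mu_1\to0$, and hence $\lambda(E)\to0$. Conversely, if $\lambda(E)\le1$, then Lemma 3.2, (15) and (16) give

$$\kappa\,g_1(1/t)\le\frac{1-t}{mc}.\tag{18}$$

Since $\kappa\to\infty$ as $E\downarrow0$, we have $\lambda(E)>1$ for small $E$. Thus the equation $\lambda=1$ has a smallest positive solution $E_{\rm mob}$. Because $\lambda'<0$ wherever $\lambda\le1$, the function $\lambda$ is strictly decreasing on $[E_{\rm mob},\infty)$, so there is no other solution.

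Analyticity of $E_{\rm mob}$ in $\alpha$ follows from Proposition 2.5, $\lambda'(E_{\rm mob})\ne0$ and the implicit function theorem. ∎

*Proof of Proposition 1.3.* All quantities are taken at $E=E_{\rm mob}$, where $\lambda=1$.

*The limit $\alpha\uparrow1$.* Here $c\sim\frac\pi2(1-\alpha)$, and (18) gives $\kappa=O(c)$. Expanding (8), we obtain

$$L=\kappa e^{i\pi\beta}\mu_1-\kappa^2e^{2i\pi\beta}\mu_0\mu_2+O(\kappa^3).$$

Moreover $m\to\pi/2$, $\mu_1\to1/2$ and $\mu_0\mu_2\to\pi/8$. Insert this into the first equation in (11) and divide by $c^2$. Every limit point $x\ge0$ of $\pi\kappa/c$ then satisfies $1=x/2+3x^2/16$, so $x=4/3$. Hence $\kappa\sim\frac23(1-\alpha)$, and $E_{\rm mob}^\alpha\sim2/\kappa\sim3/(1-\alpha)$. This gives the claim, since $(1-\alpha)^{1-\alpha}\to1$.

*The limit $\alpha\downarrow0$.* Here $m=1+4\beta\log2+O(\beta^2)$. By (15) and (16), $1-F(u)\ge t-O(\beta^2)$. By (14), $1-F(u)\le Cu^{-2}\,\mathbb EX^{-2}$ for an absolute constant $C$. So $|v|\le u=O(\beta^{-1/2})$ and $\operatorname{Im}v\to0$.

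We also have $a:=\operatorname{Re}v\to\infty$. Otherwise $v\to v_0\in[0,\infty)$ along a subsequence, and $L\to1-v_0/(e^{v_0}-1)\in[0,1)$, read as $0$ if $v_0=0$. This contradicts $|mL+t|=1$.

Since $\beta|v|\to0$, we have $\mathbb E[X^je^{-v(X-1)}]\to1$ for $j=0,1$, by dominated convergence with majorant $(1+\mathcal E)(1+\mathcal E^{-1/2})$. Now $vg(v)=1-\mathbb Ee^{-vX}$ and $ng_n(v)=\mathbb E[Xe^{-vX}]$, so

$$1-L=\frac{v\,\mathbb E[Xe^{-vX}]}{1-\mathbb Ee^{-vX}}=ae^{-a}(1+o(1)).$$

The condition $|mL+t|=1$ therefore gives $ae^{-a}\sim(\pi+4\log2)\beta$, that is,

$$a=|\log\alpha|+\log|\log\alpha|-\log\big(\tfrac\pi2+2\log2\big)+o(1).$$

Finally, $\kappa=|v|^2/|vg(v)|=a^2(1+O(\beta))$, so $E_{\rm mob}^{-\beta}=a+o(1)$. ∎

## Appendix A: Some technical lemmas

The first lemma contains the estimates on the constants. It uses the tabulated values

$$\Gamma(\tfrac15)=4.5908\ldots,\qquad\Gamma(\tfrac25)=2.2181\ldots,\qquad\Gamma(\tfrac35)=1.4891\ldots,$$

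$$\Gamma(\tfrac7{10})=1.2980\ldots,\qquad\Gamma(\tfrac45)=1.1642\ldots,\qquad\min_{x>0}\Gamma(x)=0.8856\ldots$$

**Lemma A.1.** *Let $q_j=\mu_{j+1}/\mu_j$.*

1. *We have $\mu_1\ge\mu_0^2/2$.*
2. *For $j\ge0$, we have $q_j\le q_{j+1}\le\frac{j+2}{j+1}q_j$.*
3. *For $0<\beta\le1/5$, we have $mc\cos^2\frac{\pi\beta}2>1$ and $M<2$.*
4. *For $1/5\le\beta<1/2$, we have $m^2>2$, $\mu_1>0.44$, $q_1<1.15\,t$ and $M\le7/2$.*

*Proof.* We have $\mu_0=\Gamma(1+\beta)$ and $\mu_1=\Gamma(1+2\beta)/2$. So part 1 follows from the log-convexity of $\Gamma$, and $\mu_1>0.44$ from its minimum value. Log-convexity also shows that $q_j$ increases in the real variable $j$. By (5), $q_{j+n}=\frac{j+2}{j+1}q_j$, which proves part 2.

Let $\psi'(x)=\sum_{k\ge0}(x+k)^{-2}$ be the trigamma function. Since $\psi'$ is positive and decreasing,

$$\partial_\beta^2\log m=\psi'(1+\beta)-\psi'(1-\beta)-2\psi'(\tfrac12+\beta)<0.$$

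Thus $m$ and $mc\cos^2\frac{\pi\beta}2$ are log-concave in $\beta$.

Since $x^2\psi'(x)$ is increasing, $\Gamma(p\beta)/\Gamma(p'\beta)$ is log-convex in $\beta$ whenever $p>p'>0$. Hence

$$M=\frac{3\Gamma(4\beta)}{\Gamma(2\beta)}+\frac{\Gamma(3\beta)}{\Gamma(\beta)}\qquad\text{and}\qquad\frac{q_1}t=\frac{\Gamma(3\beta)}{\Gamma(2\beta)\sin\pi\beta}$$

are convex. The remaining bounds therefore follow from the values at the endpoints:

| | $\beta\to0$ | $\beta=1/5$ | $\beta=1/2$ |
|---|---|---|---|
| $m$ | $1$ | $1.47\ldots$ | $\pi/2$ |
| $mc\cos^2\frac{\pi\beta}2$ | $1$ | $1.07\ldots$ | not needed |
| $M$ | $11/6$ | $1.89\ldots$ | $7/2$ |
| $q_1/t$ | not needed | $1.14\ldots$ | $\sqrt\pi/2$ |

∎

For a positive function $f$ on $(0,\infty)$ with finite moments, write $\hat f(v)=\int_0^\infty e^{-vs}f(s)\,ds$ and $\langle s^j\rangle_f=\int s^jf\big/\int f$.

**Lemma A.2.** *Let $v=a+ib$ with $a\ge0$ and $b>0$.*

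1. *If $b^2\langle s^2\rangle_f<2$, then $\operatorname{Re}\hat f(v)>0$.*
2. *If $b\langle s^2\rangle_f\le\pi\langle s\rangle_f$, then $\operatorname{Im}\hat f(v)\le0$.*
3. *If $f_2/f_1$ is nondecreasing and $b\big(\langle s^2\rangle_{f_2}-\langle s^2\rangle_{f_1}\big)\le\pi\big(\langle s\rangle_{f_2}-\langle s\rangle_{f_1}\big)$, then $\operatorname{Im}\big[\hat f_2(v)\overline{\hat f_1(v)}\big]\le0$.*

*Proof.* If $\varphi\ge0$ on $(0,s_0)$ and $\varphi\le0$ on $(s_0,\infty)$, then

$$e^{-as}\varphi(s)\ge e^{-as_0}\varphi(s)\qquad\text{for all }s>0.\tag{19}$$

Part 1 follows from $\cos bs\ge1-b^2s^2/2$ and (19).

For the other parts we use $\sin w\ge w(1-w/\pi)$ for $w\ge0$. On $[0,\pi/2]$ this follows from $\sin w\ge w-w^3/6$, on $[\pi/2,\pi]$ from symmetry, and beyond $\pi$ from $\sin w\ge\pi-w$. Together with (19) it gives part 2.

For part 3, normalize $f_1$ and $f_2$ to have integral one. Put $D(s,x)=f_2(s)f_1(x)-f_2(x)f_1(s)$, which is nonnegative for $s>x$. Applying (19) in the variable $s+x$, we get

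$$\begin{aligned}-\operatorname{Im}\big[\hat f_2\overline{\hat f_1}\big]&=\iint_{s>x}e^{-a(s+x)}\sin\big(b(s-x)\big)\,D(s,x)\,ds\,dx\\&\ge b\iint_{s>x}e^{-a(s+x)}\Big(1-\frac{b(s+x)}\pi\Big)(s-x)\,D(s,x)\,ds\,dx\\&\ge b\,e^{-a\pi/b}\Big(\langle s\rangle_{f_2}-\langle s\rangle_{f_1}-\frac b\pi\big(\langle s^2\rangle_{f_2}-\langle s^2\rangle_{f_1}\big)\Big)\ge0.\qquad∎\end{aligned}$$
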